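\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\MS}{\mathrm{MSPE}}
\newcommand{\oMS}{\overline{\mathrm{MSPE}}}
\newcommand{\st}{\mathrm{stat}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the performance guarantee for predictive model choice\\ under stationarity and non-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A forecaster who uses validation data to choose between a stationary and a locally stationary autoregression needs the winner to remain the winner on future data. Kley, Preu\ss{} and Fryzlewicz (2019) showed that it does, except with exponentially small probability. We give a short proof of their theorem, under the same assumptions and with the same exponents. It rests on two lemmas, both proved here: a Lipschitz bound for Yule--Walker forecasts and one tail bound for quadratic forms. The only external input is Davydov's covariance inequality. Our constants are explicit, and they are at least as good as the published ones unless the spectral lower bound $m_f$ exceeds $2^{10}$. As a side result, we show by example that one published constant is incorrect for large $m_f$.
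\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary 62M20; secondary 62M10, 60E15.

\section{Introduction}

Forecasting methods are commonly compared by letting them predict the most recent observations and keeping the one with the smallest error. For a time series whose dependence changes over time, a natural contest is between an autoregression fitted to the entire past and one fitted to a recent segment. The first has less variable coefficients, and the second adapts to change. The contest is only informative if its outcome persists.

Kley, Preu\ss{} and Fryzlewicz (2019), henceforth KPF, established such persistence for locally stationary, geometrically mixing time series. Their main result, Theorem~3.1, is a finite-sample bound on the probability that the validation set and the test set prefer different classes of forecasts. Its proof goes through more than twenty auxiliary results. These include a concentration theorem for the localised Yule--Walker estimator, probability inequalities for inverses, powers and products, derivative bounds for the prediction errors, and two theorems on cumulants from Saulis and Statulevi\v{c}ius (1991). We know of no other proof.

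This paper has two objectives:
\begin{itemize}
\item To prove the theorem by a short, self-contained argument. We define a single event on which certain quadratic forms in the data are close to their means. On that event, all that remains is linear algebra.
\item To compare the resulting constants with those printed in the appendix of KPF. We recover the printed bound whenever $m_f\le2^{10}$. For larger $m_f$ we obtain it with a different value of the constant $D_3$, and we show that the printed value cannot hold for all $m_f$.
\end{itemize}

We now turn to related work. The procedure and the assumptions are those of KPF, as is the idea of comparing the fluctuations of the empirical errors with a population margin. The definition of local stationarity is due to Roueff and S\'anchez-P\'erez (2018), who, like Dahlhaus and Giraitis (1998), analyse local Yule--Walker estimators. The facts about Toeplitz matrices and normal equations that we use are classical; see Brockwell and Davis (1991).

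For concentration, KPF adapt the cumulant argument of Goldenshluger and Zeevi (2001). Tail bounds of the kind we need are well known. The Fuk--Nagaev inequality of Rio (2000, Theorem~6.2) covers essentially the same range of deviations as our Lemma~\ref{lem:conc}, and Merlev\`ede, Peligrad and Rio (2011) cover a wider one. What we add is a direct proof, without cumulants or coupling. It combines Bernstein's alternating blocks with an exponential martingale, as in Freedman (1975). The martingale has quadratic factors, a device taken from Catoni (2012); see also Wang and Ramdas (2023).

Section~\ref{sec:example} explains the argument in the simplest case. Section~\ref{sec:main} describes the procedure, states the guarantee (Theorem~\ref{thm:main}) and discusses the constants. The two lemmas are stated in Section~\ref{sec:lemmas}, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains the complete proof of the guarantee. Appendix~\ref{app:constants} concerns only the published constants.

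\section{Motivating example}\label{sec:example}

Consider one-step forecasts $\hat a_tX_t$ of order one, where $\hat a_t$ is a sample autocorrelation and $a_t$ is its population counterpart. Both lie in $[-1,1]$, so
\[
\Big|\frac1m\sum_t(X_{t+1}-\hat a_tX_t)^2-\frac1m\sum_t(X_{t+1}-a_tX_t)^2\Big|
\le3\max_t|\hat a_t-a_t|\cdot\frac1m\sum_t(X_{t+1}^2+X_t^2).
\]
This holds for every realisation, so the dependence between $\hat a_t$ and the observations being forecast plays no role. Three kinds of average remain to be controlled: the sample autocovariances that determine $\hat a_t$, the second average on the left, and the average on the right. Each is an average of quadratic forms with non-random coefficients, and one tail bound serves for all three. For general orders and horizons, we need in addition that the forecast coefficients are Lipschitz functions of the autocovariance matrix.

\section{The model choice procedure and its guarantee}\label{sec:main}

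\subsection{Description of the procedure}

Let $(X_{t,T})_{t\in\mathbb Z,\,T\ge1}$ be an array of centred random variables, and write $X_t=X_{t,T}$. We use $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_k$ for the $L^k$ norm. Fix $\delta\ge0$ and positive integers $m$ and $h$. Fix also a finite set $\cP$ of non-negative integer orders with $P:=\max\cP\ge1$, and a non-empty set $\cN\subset\{P+1,\dots,T-2m-h+1\}$ of segment lengths. Put $N_0:=\min\cN$. In matrix notation, the procedure of KPF is as follows.

\medskip\noindent\textbf{Step 1.} Let $M_j:=\{T+(j-3)m+1,\dots,T+(j-2)m\}$. The sets $M_1$ and $M_2$ are the validation sets, and $M_3$ is the test set.

\medskip\noindent\textbf{Step 2.} From the $n$ observations up to time $t$, compute
\[
\hat\gamma_{k;n}(t):=\frac1n\sum_{i=t-n+k+1}^tX_{i-k}X_i,\qquad
\hat G_n(t):=\big(\hat\gamma_{|i-j|;n}(t)\big)_{i,j=0}^P .
\]

\noindent\textbf{Step 3.} For a symmetric Toeplitz matrix $G=(g_{|i-j|})_{i,j=0}^P$ and $1\le p\le P$, put
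\[
\Gamma:=(g_{|i-j|})_{i,j=1}^p,\qquad a:=\Gamma^{-1}(g_1,\dots,g_p)',\qquad v':=e_1'A^h,
\]
where $A$ is the companion matrix of $a$, that is, $Ax=(a'x,x_1,\dots,x_{p-1})'$. Define
\[
w_p(G):=(1,-v',0,\dots,0)'\in\mathbb R^{P+1},\qquad w_0(G):=(1,0,\dots,0)'.
\]
With $Z_t:=(X_{t+h},X_t,X_{t-1},\dots,X_{t-P+1})'$, the error of the plug-in forecast of $X_{t+h}$ is $w_p(\hat G_n(t))'Z_t$. Any convention may be used if $\Gamma$ is singular.

\medskip\noindent\textbf{Step 4.} A \emph{candidate} is a pair $(p,N)$ with $p\in\cP$ and $N\in\cN\cup\{\st\}$. At time $t$ it uses the segment length $n=N$ if $N\in\cN$, and $n=t$ if $N=\st$. Its empirical mean squared prediction error on $M_j$ is
\[
\MS_j(p,N):=\frac1m\sum_{t+h\in M_j}\big(w_p(\hat G_n(t))'Z_t\big)^2 .
\]
Let $(\hat p_1,\st)$ minimise $\MS_1$ among the stationary candidates, and let $(\hat p_2,\hat N)$ minimise it among the others.

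\medskip\noindent\textbf{Step 5.} Put $\hat R_j:=\MS_j(\hat p_1,\st)/\MS_j(\hat p_2,\hat N)$, with $x/0=\infty$ for $x>0$. Choose the locally stationary forecast if $\hat R_2\ge1+\delta$, and the stationary one otherwise.

\subsection{Performance guarantee}

The first five assumptions concern the data. Let $f(u,\lambda)$ be a local spectral density, and put $\gamma_k(u):=\int_{-\pi}^\pi e^{\mathrm ik\lambda}f(u,\lambda)\,d\lambda$ for $u\in\mathbb R$.

\begin{assumption}\label{a1}
For all $t$, $k$ and $T$, $|\Cov(X_{t,T},X_{t-k,T})-\gamma_k(t/T)|\le C/T$.
\end{assumption}
\begin{assumption}\label{a2}
Uniformly in $t$ and $T$, the strong mixing coefficient between $\sigma(X_s:s\le t)$ and $\sigma(X_s:s\ge t+j)$ is at most $K\rho^{-j}$, where $K>0$ and $\rho>1$.
\end{assumption}
\begin{assumption}\label{a3}
$0<m_f\le f\le M_f$.
\end{assumption}
\begin{assumption}\label{a4}
$f$ is continuously differentiable in $u$, and $|\partial f/\partial u|\le M_f'$.
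\end{assumption}
\begin{assumption}\label{a5}
For some $c>0$ and $d\ge1/2$, $\E|X_{t,T}|^k\le c^{k-2}(k!)^d\Var(X_{t,T})$ for all $t$, $T$ and all integers $k\ge2$.
\end{assumption}

Letting $T\to\infty$ in Assumption~\ref{a1} shows that $\gamma_k=\gamma_{-k}$ is real. The population analogues of $\hat G_n(t)$ and $\E Z_tZ_t'$ are
\[
G_\Delta(u):=\Big(\int_0^1\gamma_{i-j}\big(u+\Delta(x-1)\big)\,dx\Big)_{i,j=0}^P,\qquad
\Sigma(u):=\big(\gamma_{i-j}(u)\big)_{i,j\in\{h,0,-1,\dots,1-P\}} .
\]
Let $s_1:=T-m-h$. For a candidate $(p,N)$, put $\Delta=N/T$ if $N\in\cN$ and $\Delta=s_1/T$ if $N=\st$, and define
\[
\oMS(p,N):=\frac Tm\int_{s_1/T}^{(s_1+m)/T}w_p(G_\Delta(u))'\,\Sigma(u)\,w_p(G_\Delta(u))\,du .
\]
This is the quantity that KPF denote by $\MS^{(p,h)}_{\Delta,m/T}(s_1/T)$. The margin between the two classes is
\[
q(\delta):=\min_{p_1,p_2\in\cP,\ N\in\cN}\big|\oMS(p_1,\st)-(1+\delta)\oMS(p_2,N)\big| .
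\]
To state the last two assumptions, put $\kappa:=M_f/m_f$, $C_0:=\sqrt{2\pi}\,\kappa$, $K_0:=4C_0(2C_0+1)$ and
\[
\eps:=\frac{q(\delta)}{20(1+\delta)},\qquad
\beta_1:=\Big(\frac m{h+P}\Big)^{1/(3+8d)},\qquad
\beta_2:=\Big(\frac{N_0-P}P\Big)^{1/(3+4d)} .
\]

\begin{assumption}\label{a6}
We have $\eps>K_0^hP^2\beta_1^{-(1+4d)}$, $\ \eps>hK_0^hP^3\beta_2^{-(1+2d)}$ and
\[
N_0\ge8h2^hC_0^{2h+1}P^2\max\{1/\eps,1\}\,\big[6(2\pi M_f'+C)+1\big].
\]
\end{assumption}
\begin{assumption}\label{a7}
$T\ge\max\big\{6h2^hP^2(2\pi M_f'+C)/m_f,\ 4m(2h+1)C_0^{2h+1}M_f'/\eps\big\}$.
\end{assumption}

These are exactly Assumptions 1--7 of KPF. Our constant is
\begin{equation}\label{eq:D}
D:=\frac{2^{-8d-15}}{\Lambda^2\mu},\qquad\text{where}\quad\Lambda:=\max\{c^2,3\pi M_f,1\},\quad\mu:=(1+\sqrt K)\Big(1+\frac1{\log\rho}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{a1}--\ref{a7} hold, and let $\mathcal A$ be the event that $\hat R_2$ and $\hat R_3$ are either both at least $1+\delta$ or both less than $1+\delta$. Then
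\begin{equation}\label{eq:ours}
\PP(\mathcal A)\ge1-64|\cN|\Big[|\cP|\,e^{-D\beta_1}+mP\,e^{-D\beta_2}\Big].
\end{equation}
In particular, with $D_1=12$ and $D_2=D_3=D$,
\begin{equation}\label{eq:KPF}
\PP(\mathcal A)\ge1-6D_1|\cP|^2|\cN|\Big[P^2e^{-D_2\beta_1}+mP^3e^{-D_3\beta_2}\Big].
\end{equation}
\end{theorem}

Inequality \eqref{eq:KPF} is the assertion of Theorem~3.1 of KPF. As there, the constants depend only on $K$, $\rho$, $m_f$, $M_f$, $c$ and $d$. The proof is given in Appendix~\ref{app:proofs}.

\subsection{Remarks on the constants}

Appendix A.3 of KPF gives the values $D_1=12$,
\[
D_2^*=\frac1{2^8\max\{C_{1,2},\,C_{2,2}^{1/(2+4d)}\}},\qquad
D_3^*=\frac{K_1^2}{2^{12}\max\{C_{1,1},\,(K_1^{3+4d}C_{2,1})^{1/(2+2d)}\}},
\]
where $K_1=m_f/(32\min\{\sqrt B,1\})$, $B=6\pi M_fc^224^d$ and, for $i=1,2$,
\[
C_{1,i}=12e\,2^{10id+7}i^{4id}\Lambda^{2i}\mu,\qquad
C_{2,i}=12e\,2^{4id+3}i^{2id}\Lambda^i(1+1/\log\rho).
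\]

\begin{proposition}\label{prop:const}
(i) We have $D_2^*\le D$ and $D_3^*\le2^{-20}\max\{1,m_f\}^2D$. Hence Theorem~\ref{thm:main} gives \eqref{eq:KPF} with the printed constants whenever $m_f\le2^{10}$. If the minimum in $K_1$ is replaced by a maximum, it does so for every $m_f$.

(ii) There are a stationary Gaussian process and parameters satisfying Assumptions \ref{a1}--\ref{a7} for which \eqref{eq:KPF} is false with the printed constants.
\end{proposition}

The reason for (ii) is a matter of units. Multiplying the data by a large number leaves $\mathcal A$ and $D_3^*$ unchanged, but it increases $\eps$ and can thereby make Assumption~\ref{a6} true. In KPF the discrepancy enters through the lower bound on $\bar\eps$ in the proof of their Lemma~A.2, which fails for large $B$.

\section{Analysis of Yule--Walker forecasts and of quadratic forms}\label{sec:lemmas}

The first lemma is deterministic, and its bounds do not depend on the order. Put
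\[
W:=(4\kappa)^{h/2}.
\]

\begin{lemma}\label{lem:lip}
Let $G$ and $\tilde G$ be symmetric Toeplitz matrices of size $P+1$ with eigenvalues in $[\pi m_f,3\pi M_f]$. Then, for $0\le p\le P$,
\[
\|w_p(G)\|\le W,\qquad\|w_p(G)-w_p(\tilde G)\|\le\frac{hW}{\pi m_f}\|G-\tilde G\| .
\]
\end{lemma}

The second lemma supplies every probability bound in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:conc}
Let Assumptions \ref{a2} and \ref{a5} hold, and suppose that $\Var(X_t)\le\Lambda$ for all $t$. Let $n$ and $\ell$ be positive integers, and let $I$ be a set of at most $n$ consecutive integers. For $t\in I$, let $Q_t$ be a quadratic form in $X_{t-\ell},\dots,X_t$ with non-random coefficients whose absolute values sum to at most one. Then, for $0<\beta\le(n/\ell)^{1/(3+4d)}$,
\[
\PP\Big(\Big|\frac1n\sum_{t\in I}(Q_t-\E Q_t)\Big|>\sqrt{\beta\ell/n}\Big)\le8e^{-D\beta}.
\]
\end{lemma}

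\section{Conclusion}\label{sec:conclusion}

The guarantee of KPF follows from a tail bound for quadratic forms, a Lipschitz bound and one union bound. The proof compares all pairs of candidates simultaneously, so it does not use the way in which the two finalists are selected. It also gives smaller polynomial factors in \eqref{eq:ours}, and an explicit constant that is valid on every scale.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Brockwell, P.\,J. and Davis, R.\,A. (1991). \emph{Time Series: Theory and Methods}, 2nd ed. Springer.
\item Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1148--1185.
\item Dahlhaus, R. and Giraitis, L. (1998). On the optimal segment length for parameter estimates for locally stationary time series. \emph{J. Time Ser. Anal.} 19, 629--655.
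\item Doukhan, P. (1994). \emph{Mixing: Properties and Examples}. Springer.
\item Freedman, D.\,A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.
\item Goldenshluger, A. and Zeevi, A. (2001). Nonasymptotic bounds for autoregressive time series modeling. \emph{Ann. Statist.} 29, 417--444.
\item Hall, P. and Heyde, C.\,C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\item Kley, T., Preu\ss, P. and Fryzlewicz, P. (2019). Predictive, finite-sample model choice for time series under stationarity and non-stationarity. \emph{Electron. J. Statist.} 13, 3710--3774. Our references are to the extended version, arXiv:1611.04460.
\item Merlev\`ede, F., Peligrad, M. and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. \emph{Probab. Theory Related Fields} 151, 435--474.
\item Rio, E. (2000). \emph{Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}. Springer.
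\item Roueff, F. and S\'anchez-P\'erez, A. (2018). Prediction of weakly locally stationary processes by auto-regression. \emph{ALEA} 15, 1215--1239.
\item Saulis, L. and Statulevi\v{c}ius, V.\,A. (1991). \emph{Limit Theorems for Large Deviations}. Kluwer.
\item Wang, H. and Ramdas, A. (2023). Catoni-style confidence sequences for heavy-tailed mean estimation. \emph{Stochastic Process. Appl.} 163, 168--202.
\end{list}}

\appendix

\section{Proofs of Theorem~\ref{thm:main} and of Lemmas~\ref{lem:lip} and~\ref{lem:conc}}\label{app:proofs}

\subsection{Outlook}

We first deduce the theorem from the two lemmas, and then prove the lemmas. We use two standard facts.

The first is Davydov's inequality (Hall and Heyde, 1980, Corollary A.2). If $U$ and $V$ are measurable with respect to two $\sigma$-fields with strong mixing coefficient $\alpha$, then
\begin{equation}\label{eq:dav}
|\Cov(U,V)|\le8\sqrt\alpha\,\|U\|_4\|V\|_4 .
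\end{equation}

The second follows from the identity $\sum_{j,k}x_jx_k\gamma_{j-k}(u)=\int_{-\pi}^\pi|\sum_jx_je^{\mathrm ij\lambda}|^2f(u,\lambda)\,d\lambda$ and Parseval's formula. By Assumption~\ref{a3}, all eigenvalues of $\Sigma(u)$ and $G_\Delta(u)$ lie in $[2\pi m_f,2\pi M_f]$. By Assumption~\ref{a4},
\begin{equation}\label{eq:drift}
\|\Sigma(u)-\Sigma(\tilde u)\|\le2\pi M_f'\zeta,\qquad\|G_\Delta(u)-G_{\tilde\Delta}(\tilde u)\|\le2\pi M_f'\zeta,
\end{equation}
whenever the corresponding endpoints of $[u-\Delta,u]$ and $[\tilde u-\tilde\Delta,\tilde u]$ differ by at most $\zeta$.

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $\beta_1,\beta_2\ge1/D$, since otherwise the right-hand side of \eqref{eq:ours} is negative.

\medskip\noindent\textbf{Step 1: what the assumptions provide.} Put $\eta:=\eps/(h\kappa W^2)$ and
\[
\theta_1:=\beta_1^{-(1+4d)},\quad\theta_2:=\beta_2^{-(1+2d)},\quad\theta_3:=\frac{2\pi M_f'+C}T,\quad\theta_4:=\frac{4\pi M_f'm}T .
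\]
We have $K_0^h\ge(48\kappa^2)^h\ge12h\kappa W^2$ and $C_0^{2h+1}\ge\pi\kappa W^2$. Since $T\ge N_0$, Assumptions~\ref{a6} and~\ref{a7} give
\begin{equation}\label{eq:budget}
P^2\theta_1\le\frac\eta{12},\qquad P^2\theta_2\le\frac\eta{12},\qquad hP^2\theta_3\le\frac\eta{12},\qquad\theta_4\le\frac\eta2 .
\end{equation}
By Lemma~\ref{lem:lip}, every $\oMS(p,N)$ lies in $[0,2\pi M_fW^2]$. Hence $q(\delta)\le2\pi M_fW^2(1+\delta)$, and so $\eta\le\pi m_f/10$. In particular, $\Var(X_t)\le2\pi M_f+\theta_3\le\Lambda$, and Lemma~\ref{lem:conc} applies.

\medskip\noindent\textbf{Step 2: the good event.} From now on $t+h\in M_2\cup M_3$, that is, $s_1<t\le s_1+2m$. For a given candidate, with segment length $n$ at time $t$, put
\[
G_t:=G_{n/T}(t/T),\qquad w_t:=w_p(G_t),\qquad\hat w_t:=w_p(\hat G_n(t)).
\]
The vectors $w_t$ are non-random. Let $\mathcal E$ be the event on which both of the following hold.
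\begin{itemize}
\item[(a)] $|\hat\gamma_{k;n}(t)-\E\hat\gamma_{k;n}(t)|\le\theta_2$ for all such $t$, all $n\in\cN\cup\{t\}$ and all $0\le k\le P$.
\item[(b)] $|m^{-1}\sum_{t+h\in M_j}(Q_t-\E Q_t)|\le\theta_1$ for $j=2,3$, both for $Q_t=\|Z_t\|^2/(P+1)$ and, for every candidate, for $Q_t=(w_t'Z_t)^2/(2PW^2)$.
\end{itemize}
For (a), apply Lemma~\ref{lem:conc} with $\ell=P$ and $\beta=\beta_2$. Here $n\ge N_0$, so $\sqrt{\beta_2P/n}\le\theta_2$. For (b), apply it with $n=m$, $\ell=h+P$ and $\beta=\beta_1$, after shifting the index by $h$. Here $\sqrt{\beta_1\ell/m}=\theta_1$, and the absolute coefficients of $(w_t'Z_t)^2$ sum to at most $(P+1)\|w_t\|^2\le2PW^2$.

There are at most $2m(|\cN|+1)(P+1)\le8mP|\cN|$ inequalities in (a), and $2+2|\cP|(|\cN|+1)\le8|\cP||\cN|$ in (b). Therefore $\PP(\mathcal E)$ is at least the right-hand side of \eqref{eq:ours}. It remains to prove that $\mathcal E\subset\mathcal A$, and we assume from now on that $\mathcal E$ occurs.

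\medskip\noindent\textbf{Step 3: the estimated coefficients.} The entry of $G_t$ at lag $k$ is
\[
\frac1n\sum_{i=t-n+1}^t\int_{i-1}^i\gamma_k(y/T)\,dy .
\]
By Assumptions~\ref{a1} and~\ref{a4}, the $i$th integral is within $\theta_3$ of $\E X_{i-k}X_i$. The first $k$ terms have no counterpart in $\E\hat\gamma_{k;n}(t)$. They contribute at most $2\pi M_fP/n\le\Lambda\beta_2^{-(3+4d)}\le\theta_2$, because $\beta_2\ge1/D\ge\Lambda$. By (a) and \eqref{eq:budget},
\[
\|\hat G_n(t)-G_t\|\le(P+1)(2\theta_2+\theta_3)\le\frac\eta{2P}\le\pi m_f .
\]
The eigenvalues of $\hat G_n(t)$ therefore lie in $[\pi m_f,3\pi M_f]$, and Lemma~\ref{lem:lip} gives
\[
\|\hat w_t\|\le W,\qquad\|\hat w_t-w_t\|\le\frac{hW}{\pi m_f}\cdot\frac\eta{2P} .
\]

\noindent\textbf{Step 4: the prediction errors.} Fix a candidate and $j\in\{2,3\}$, and let all sums run over $t+h\in M_j$. By (b),
\[
\frac1m\sum\|Z_t\|^2\le(P+1)(2\pi M_f+\theta_3+\theta_1)\le6\pi M_fP .
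\]
Since $|(\hat w_t'Z_t)^2-(w_t'Z_t)^2|\le2W\|\hat w_t-w_t\|\,\|Z_t\|^2$, Step 3 yields
\begin{equation}\label{eq:e1}
\Big|\MS_j(p,N)-\frac1m\sum(w_t'Z_t)^2\Big|\le6h\kappa W^2\eta=6\eps .
\end{equation}
Again by (b), with $\Sigma_t:=\E Z_tZ_t'$,
\begin{equation}\label{eq:e2}
\Big|\frac1m\sum(w_t'Z_t)^2-\frac1m\sum w_t'\Sigma_tw_t\Big|\le2PW^2\theta_1\le\frac\eps6 .
\end{equation}

Now take any $u\in[s_1/T,(s_1+m)/T]$, and put $w:=w_p(G_\Delta(u))$ with the candidate's $\Delta$. For both types of candidate, the endpoints of $[(t-n)/T,t/T]$ and $[u-\Delta,u]$ differ by at most $2m/T$. Moreover, the entries of $\Sigma_t-\Sigma(t/T)$ are at most $hP\theta_3$ in absolute value, by Assumptions~\ref{a1} and~\ref{a4}. Thus \eqref{eq:drift} gives
\[
\|G_t-G_\Delta(u)\|\le\theta_4,\qquad\|\Sigma_t-\Sigma(u)\|\le2hP^2\theta_3+\theta_4\le\frac{2\eta}3 .
\]
By Lemma~\ref{lem:lip},
\begin{equation}\label{eq:e3}
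\begin{split}
|w_t'\Sigma_tw_t-w'\Sigma(u)w|&\le W^2\|\Sigma_t-\Sigma(u)\|+2W\|w_t-w\|\,\|\Sigma(u)\|\\
&\le\tfrac23W^2\eta+4h\kappa W^2\theta_4\le\tfrac83\eps .
\end{split}
\end{equation}
Average \eqref{eq:e3} over $t$ and $u$, and add \eqref{eq:e1} and \eqref{eq:e2}. For every candidate and for $j=2,3$, we obtain
\[
|\MS_j(p,N)-\oMS(p,N)|\le9\eps .
\]

\noindent\textbf{Step 5: the decision.} For any $p_1,p_2\in\cP$ and $N\in\cN$, the quantity
\[
\MS_j(p_1,\st)-(1+\delta)\MS_j(p_2,N)
\]
differs from $\oMS(p_1,\st)-(1+\delta)\oMS(p_2,N)$ by at most $9(2+\delta)\eps<q(\delta)$. The latter does not depend on $j$, and its absolute value is at least $q(\delta)$. The former is therefore non-zero and has the same sign for $j=2$ and $j=3$. Taking $(p_1,p_2,N)=(\hat p_1,\hat p_2,\hat N)$ shows that $\mathcal A$ occurs. \qed

\subsection{Proof of Lemma~\ref{lem:lip}}

The case $p=0$ is trivial. Passing to a leading principal submatrix preserves the eigenvalue bounds and does not increase $\|G-\tilde G\|$, so we may assume that $p=P$.

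Put $\phi:=(1,-a')'$. The Yule--Walker equations say that $G\phi$ is a multiple of the first coordinate vector. Hence
\[
\pi m_f\|\phi\|^2\le\phi'G\phi=g_0-a'\Gamma a\le3\pi M_f ,
\]
that is, $\|\phi\|^2\le3\kappa$. The form of $A$ gives $\|A\|^2\le1+\|a\|^2=\|\phi\|^2\le3\kappa$. Thus $\|w_p(G)\|^2\le1+(3\kappa)^h\le W^2$.

Define $\tilde\phi$ and $\tilde A$ in the same way from $\tilde G$. The vector $z:=\tilde\phi-\phi$ has first coordinate zero, so it is orthogonal to both $G\phi$ and $\tilde G\tilde\phi$. Therefore
\[
\pi m_f\|z\|^2\le z'\tilde Gz=z'(G-\tilde G)\phi\le\sqrt{3\kappa}\,\|z\|\,\|G-\tilde G\| .
\]
Finally, $\|\tilde A-A\|=\|z\|$ and $\tilde A^h-A^h=\sum_{i=0}^{h-1}\tilde A^i(\tilde A-A)A^{h-1-i}$. This gives
\[
\|w_p(\tilde G)-w_p(G)\|\le h(3\kappa)^{(h-1)/2}\|z\|\le\frac{hW}{\pi m_f}\|G-\tilde G\| .\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

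Put $Y_t:=Q_t-\E Q_t$, $\tau:=\mu\ell$, $r:=D\beta$ and $S:=(n/\ell)^{1/(3+4d)}$. We may assume that $r\ge1$. Then $S\ge\beta\ge1/D\ge2^{8d+15}$.

\medskip\noindent\textbf{Step 1: moments and covariances.} For integers $k\ge3$ we have $(2k)!\le k^{2k}$. Assumption~\ref{a5} then gives $\|X_t\|_{2k}^2\le\Lambda k^{2d}$, and hence
\begin{equation}\label{eq:mom}
\|Y_t\|_k\le2\Lambda k^{2d}.
\end{equation}
Mixing coefficients are at most one, and $\log K\le\sqrt K$. The coefficient of $(X_t)$ at lag $j$ is thus at most $(K\rho^{-j})^{1/(1+\sqrt K)}\le e^{1-j/\mu}$. The coefficient of $(Y_t)$ at lag $j>\ell$ is then at most $e^{1-(j-\ell)/\mu}\le e^{2-j/\tau}$, and the last bound is trivially valid for $0\le j\le\ell$. By \eqref{eq:dav}, if $U$ is a function of $(Y_s)_{s\le t}$ and $V$ is a function of $(Y_s)_{s\ge t+j}$, then
\begin{equation}\label{eq:cov}
|\Cov(U,V)|\le22e^{-j/(2\tau)}\|U\|_4\|V\|_4 .
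\end{equation}
Since $\sum_{j\in\mathbb Z}e^{-|j|/(2\tau)}\le5\tau$, every $I'\subset I$ satisfies
\begin{equation}\label{eq:var}
\Var\Big(\sum_{t\in I'}Y_t\Big)\le110\,\tau\,(2\Lambda4^{2d})^2\,|I'|\le\frac{\ell\,|I'|}{64D}.
\end{equation}

\noindent\textbf{Step 2: blocks.} Cut $I$ into consecutive blocks of length $b:=\lceil\tau S\rceil\le2\tau S$, the last one possibly shorter. There are at most $n/\ell=S^{3+4d}$ blocks. Keep either the odd or the even ones, and choose a sign. Let $x_1,\dots,x_J$ be the sums of $Y_t$ over the retained blocks, multiplied by $\pm\lambda$, where $\lambda:=8D\sqrt{\beta/(n\ell)}$.

If $|\sum_{t\in I}Y_t|>\sqrt{\beta n\ell}$, then $\sum_jx_j>4r$ for one of the four choices. It therefore suffices to show, for each choice, that $\PP(\sum_jx_j>4r)\le2e^{-r}$. By \eqref{eq:var} and \eqref{eq:mom}, with $k:=\lfloor S\rfloor\ge8$,
\begin{equation}\label{eq:blocks}
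\sum_j\E x_j^2\le r,\qquad
\|x_j\|_k\le2\lambda b\Lambda S^{2d}\le32D\Lambda\mu\,S^{3/2+2d}\sqrt{\ell/n}=32D\Lambda\mu\le2^{-10}.
\end{equation}

\noindent\textbf{Step 3: a martingale.} Put $V_j:=x_j+x_j^2$ and $U_j:=\E(V_j\mid x_1,\dots,x_{j-1})$. Since $1+V_j\ge3/4$, the product
\[
L:=\prod_{j=1}^J\frac{1+V_j}{1+U_j}
\]
is positive, and successive conditioning gives $\E L=1$. Suppose that
\[
L\le e^r,\qquad\max_jx_j\le1,\qquad\sum_j|U_j-\E V_j|\le1 .
\]
We have $e^x\le1+x+x^2$ for $x\le1$, and $\sum_j\E V_j\le r$ by \eqref{eq:blocks}. Hence
\[
\exp\Big(\sum_jx_j\Big)\le\prod_j(1+V_j)\le L\exp\Big(\sum_jU_j\Big)\le e^{2r+1}\le e^{4r}.
\]
Applying Markov's inequality to each of the three conditions, we get
\begin{equation}\label{eq:three}
\PP\Big(\sum_jx_j>4r\Big)\le e^{-r}+\sum_j\E|x_j|^k+\sum_j\E|U_j-\E V_j| .
\end{equation}
By \eqref{eq:blocks}, $\E|x_j|^k\le2^{-10k}\le e^{-S/2}$ and $\|V_j\|_4\le2^{-9}$. The retained blocks are at least $b$ apart, so \eqref{eq:cov} gives
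\[
\E|U_j-\E V_j|=\Cov\big(\operatorname{sign}(U_j-\E V_j),\,V_j\big)\le22e^{-S/2}\|V_j\|_4\le e^{-S/2}.
\]
The two sums in \eqref{eq:three} thus total at most $2S^{3+4d}e^{-S/2}$. This is at most $e^{-S/4}\le e^{-r}$, because $S\ge2^{8d+15}$ implies $\log(2S^{3+4d})\le(4+4d)\sqrt S\le S/4$. \qed

\section{Proof of Proposition~\ref{prop:const}}\label{app:constants}

\subsection{Comparison of the constants}

We have $C_{1,2}\ge C_{1,1}\ge2^{10d+12}\Lambda^2\mu$. Hence $D_2^*\le D$ and $D_3^*\le2^{-10}K_1^2D$. Assumption~\ref{a5} with $k=4$ gives $c^224^d\ge\Var(X_{t,T})$, and this variance is at least $m_f$ for large $T$. Thus $\sqrt B\ge m_f$, and $K_1\le\max\{1,m_f\}/32$. With a maximum in place of the minimum, $K_1\le1/32$. This proves (i). \qed

\subsection{A counterexample to the printed value of $D_3$}

Let $(X_t)$ be the centred stationary Gaussian autoregression with
\[
\E(X_{t+2}\mid X_s,\ s\le t+1)=\tfrac34X_t,\qquad\Var(X_t)=\sigma^2 .
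\]
It is geometrically strongly mixing (Doukhan, 1994, Section 2.4), and $K$ and $\rho$ do not depend on $\sigma$. Assumptions \ref{a1}--\ref{a5} hold with $C=M_f'=0$, $m_f=\sigma^2/(14\pi)$, $M_f=7\sigma^2/(2\pi)$, $c=3\sigma$ and $d=1/2$. For large $\sigma$, the constant $D_3^*$ does not depend on $\sigma$, while $D_2^*$ is proportional to $\sigma^{-8}$. Take
\[
h=2,\qquad\cP=\{1\},\qquad\cN=\{N\},\qquad\sigma=N,\qquad m=N^{63}.
\]

Since $\gamma_1=0$, both population errors equal $\sigma^2$, and $q(\delta)=\delta N^2$. For $\delta\ge N^{-2}$ this gives $\eps\ge1/40$. So, for large $N$, Assumptions~\ref{a6} and~\ref{a7} hold for all such $\delta$ and all $T>N+2m$. The printed bound \eqref{eq:KPF} does not depend on $\delta$ or $T$, and it tends to one as $N\to\infty$.

Put $\hat a_t:=\hat\gamma_{1;N}(t)/\hat\gamma_{0;N}(t)\in[-1,1]$ and
\[
\xi_j:=\frac{m^{-1}\sum_{t=(j-1)m+1}^{jm}X_{t+2}^2}{m^{-1}\sum_{t=(j-1)m+1}^{jm}(X_{t+2}-\hat a_t^2X_t)^2}.
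\]
For fixed $N$ and $T\to\infty$, the coefficient of the stationary forecast tends to zero by the ergodic theorem. Hence $(\hat R_2,\hat R_3)$ converges in distribution to $(\xi_1,\xi_2)$. The law of $\xi_1$ has no atoms, since $\xi_1$ is a non-constant rational function of a non-degenerate Gaussian vector. Let $1+\delta$ be a median of this law.

We first check that $\delta\ge N^{-2}$ for large $N$. The mean of the numerator of $\xi_1$ is $\sigma^2$, and it exceeds the mean of the denominator by
\[
\E\big[(\tfrac32\hat a_t^2-\hat a_t^4)X_t^2\big]\ge\tfrac12\E[\hat a_t^2X_t^2].
\]
By Bartlett's theorem (Brockwell and Davis, 1991, Theorem 7.2.1), $\sqrt N\hat a_t$ is asymptotically normal with positive variance. So there is a $c_0>0$ such that, for large $N$, the events $N\hat a_t^2\ge c_0$ and $X_t^2\ge c_0\sigma^2$ each have probability at least $3/4$. The difference of the means is then at least $c_0^2\sigma^2/(4N)$. Each summand depends on at most $N+2$ consecutive observations and has $L^4$ norm $O(\sigma^2)$. By \eqref{eq:dav}, the numerator and the denominator therefore have variance $O(\sigma^4N/m)$. Chebyshev's inequality gives $\PP(\xi_1\ge1+N^{-2})\to1$, as required.

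The variables $\xi_1$ and $\xi_3$ depend on observations at least $m-N$ apart. They thus lie on opposite sides of $1+\delta$ with probability at least $1/2-2K\rho^{-(m-N)}$. In that case, so do $\xi_1$ and $\xi_2$, or $\xi_2$ and $\xi_3$. These two events are equally likely by stationarity. Hence
\[
\lim_{T\to\infty}\PP(\mathcal A)\le\tfrac34+K\rho^{-(m-N)},
\]
which is smaller than the printed bound for large $N$. This proves (ii). \qed

\end{document}
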